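\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\newtheorem*{maintheorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sOO}{\widetilde{\mathcal{O}}}
\newcommand{\sOB}{\widetilde{\mathcal{O}}_B}
\newcommand{\Mah}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ae}{A_{\varepsilon}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
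\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Rational SOS Certificates without Root Separation: \\
approximate factorization, a contour integral, and bit complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a square-free integer polynomial of degree $d$ and bitsize $\tau$
that is positive on $\RR$. Bender, di Dio, and Tsigaridas proved that
$\sOB(d^3+d^2\tau)$ bit operations suffice to write $A$ as a weighted sum of
at most $d+3$ squares of rational polynomials, using numbers of bitsize
$\sOO(d\tau)$. Their proof follows the individual roots of $A$ under a
perturbation and controls the distances between them.

We give a shorter proof that never compares an approximate root with a true
one. It rests on a single inequality, obtained from Cauchy's integral formula:
if a polynomial is nearly real and has positive real part on $\RR$, then its
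roots in the upper half-plane yield a nearby sum of two squares.
The argument needs no square-freeness, and it lowers the cost to
$\sOB(d^2\tau)$.
\end{abstract}

\section{Introduction}

The usual way to prove that $A\in\ZZ[x]$ is nonnegative on $\RR$, in a form
that exact arithmetic can check, is to exhibit a weighted sum of squares (SOS)
\begin{equation}\label{eq:sos}
  A=\sum\nolimits_{j=1}^{\nu} w_j\,s_j^2,
  \qquad w_j\in\QQ_{>0},\quad s_j\in\QQ[x].
\end{equation}
For $A$ of degree $d$ and bitsize $\tau$, we are concerned with three questions.
\begin{enumerate}
\item[$(\mathsf{Q}_1)$] How many squares are used?
\item[$(\mathsf{Q}_2)$] How long are the numbers that occur?
\item[$(\mathsf{Q}_3)$] How many bit operations does it take to find them?
\end{enumerate}

If only $(\mathsf{Q}_1)$ matters, then five squares suffice, by a theorem of
Pourchet~\cite{Pourchet}. Chevillard, Harrison, Jolde\c{s}, and
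Lauter~\cite{CHJL} allow $d+3$ squares and obtain a simple algorithm. They
subtract a small positive polynomial from $A$, approximate the difference by
two squares built from its complex roots, and use the subtracted part to absorb
the error. Magron, Safey El Din, and Schweighofer~\cite{MSS} bounded the cost
of this algorithm by $\sOB(d^4+d^3\tau)$.

The closest work to ours is that of Bender, di Dio, and Tsigaridas~\cite{BDT},
who reduced the cost to $\sOB(d^3+d^2\tau)$ for square-free $A$. The obstacle
is that the perturbed polynomial has bitsize about $d\tau$, so the general
bounds for root isolation lose a factor of $d$. They overcome it by showing
that the perturbed roots are about as well separated as those of $A$. This takes
aggregate separation bounds, lower bounds for $A'$ at the roots of $A$, and a
root perturbation lemma. They then apply the adaptive root isolation and
refinement algorithm of Mehlhorn, Sagraloff, and Wang~\cite{MSW}, which is built
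on Pan's approximate factorization~\cite{Pan}.

\paragraph{Our contribution.}
We keep the scheme of~\cite{CHJL} and remove all of these steps except the
approximate factorization. The following statement contains the main theorem
of~\cite{BDT}.

\begin{maintheorem*}[Weighted SOS certificates]
Let $A\in\ZZ[x]$ have degree $d=2m\ge 2$ and bitsize $\tau$, and be positive on
$\RR$. A representation~\eqref{eq:sos} with $\nu\le d+3$ can be computed in
$\sOB(d^2\tau)$ bit operations. The weights $w_j$ and the coefficients of the
$s_j$ are dyadic rationals of bitsize $\OO(d\tau+d\lg d)$.
\end{maintheorem*}

An approximate factorization of a polynomial is a list of linear factors whose
product $F$ is close to it coefficient by coefficient. This does not by itself
give a sum of squares, because the computed roots need not come in conjugate
pairs. Pairing them up is what calls for separation bounds: without those, a
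coefficient error of $2^{-b}$ locates the roots only to within about $2^{-b/d}$.

We do not pair them. We discard the roots of $F$ in the lower half-plane and
let $G$ be the product of the remaining linear factors. The quotient
$F/(G\overline{G})$ has no poles in the upper half-plane, and it is almost real
on $\RR$. Hence it is almost constant, however the roots cluster.
Lemma~\ref{lem:half} makes this quantitative.

The ingredients are old. Lemma~\ref{lem:min} is a Liouville-type estimate of a
known kind~\cite{BM,JP}, and Lemma~\ref{lem:tree} is the familiar product tree
with rounding; see, e.g.,~\cite{PT}. We prove both. Controlling a factorization
along a contour by the minimum modulus on that contour is a standard idea in
Sch\"onhage's splitting circle method~\cite{Sch} and in Wiener--Hopf
factorization~\cite{Adukov}. What we add is the inequality of
Lemma~\ref{lem:half} and its use in place of root separation.
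Apart from textbook facts, we quote only fast multiplication and Pan's theorem,
and~\cite{BDT} depends on both as well (see Remark~\ref{rem:pan}).

\paragraph{Organization.}
Section~\ref{sec:steps} lists the steps of the algorithm,
Section~\ref{sec:analysis} analyzes them, and Section~\ref{sec:overall}
concludes the proof of the theorem. Section~\ref{sec:interlacing}, which is
independent of the rest, covers the interlacing theorem of~\cite{BDT}.
The two quoted algorithms are stated in Appendix~\ref{sec:tools}.

\paragraph{Notation.}
Bounds written $\sOB$ count bit operations, and a tilde hides polylogarithmic
factors. We put $\ang{z}=\max\{1,\abs{z}\}$. For $p\in\CC[x]$, the polynomials
$\overline{p}$, $\re p$, and $\im p$ are formed coefficientwise, and $\norm{p}$
is the sum of the absolute values of the coefficients. Thus
$\norm{pq}\le\norm{p}\norm{q}$, and $\abs{p(z)}\le\norm{p}\ang{z}^n$ when
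$\deg p\le n$. The Mahler measure of $p=c\prod_{j=1}^n(x-z_j)$ is
$\Mah(p)=\abs{c}\prod_j\ang{z_j}$. Landau's inequality $\Mah(p)\le\norm{p}$
gives
\begin{equation}\label{eq:landau}
  \abs{c}\prod\nolimits_{j=1}^n(1+\abs{z_j})\le 2^n\norm{p}.
\end{equation}

\section{The algorithm}

Let $A=\sum_{k=0}^d a_kx^k$ be as in the theorem. Positivity forces
$a_0,a_d\ge1$, so $\norm{A}\ge2$. Every precision that we use is a power of
\[
  \eps=2^{-\ell},\qquad\text{where}\quad
  \ell=2d\,\lceil\lg(3d\norm{A})\rceil=\OO(d\tau+d\lg d).
\]
Since $d\ge2$ and $\norm{A}\ge 2$, we have
\begin{equation}\label{eq:eps}
  1/\eps\ \ge\ (3d\norm{A})^{2d}\ \ge\ 36^d\,(2\norm{A})^2 .
\end{equation}
In particular, $(m+1)\eps\le d\eps\le\frac12$.

\subsection{The steps of the algorithm}\label{sec:steps}

\noindent\textbf{Input:} $A\in\ZZ[x]$ of degree $d=2m\ge2$, positive on $\RR$.

\smallskip
\noindent\textbf{Output:} A representation~\eqref{eq:sos} with $\nu\le d+3$.

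\subsubsection*{[Step 1] Perturb $A$}
Put $M=\sum_{k=0}^m x^{2k}$ and $\Ae=A-\eps M$. The leading coefficient of
$\Ae$ is $a=a_d-\eps\ge\frac12$.

\subsubsection*{[Step 2] Factor $\Ae$ approximately and keep the upper factors}
Apply Theorem~\ref{thm:pan} to $\Ae/a$, with $b=6\ell$, to obtain
$z_1,\dots,z_d$. For the analysis, write
\[
  F=a\prod\nolimits_{j=1}^d(x-z_j)
  \qquad\text{and}\qquad
  G=\prod\nolimits_{\im z_j>0}(x-z_j).
\]
Compute $\wG=P+\ii Q$, with $P,Q\in\QQ[x]$ of degree at most $m$, such that
$\norm{\wG-G}\le\eps^3$.

\subsubsection*{[Step 3] Absorb the error}
Compute $E=\Ae-aP^2-aQ^2=\sum_{k=0}^d e_kx^k$ exactly, and put
$e_{-1}=e_{d+1}=0$. As in~\cite{CHJL}, we make each odd term of $E$ the cross
term of a square. Comparing coefficients verifies the identity
\begin{equation}\label{eq:cert}
\begin{split}
  A=aP^2+aQ^2
  &+\sum_{k=0}^{m-1}\frac{\abs{e_{2k+1}}}{2}
     \bigl(x^{k+1}+\sgn(e_{2k+1})\,x^k\bigr)^2\\
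  &+\sum_{k=0}^{m}\Bigl(\eps+e_{2k}
     -\frac{\abs{e_{2k-1}}+\abs{e_{2k+1}}}{2}\Bigr)(x^{k})^2 .
\end{split}
\end{equation}
Output its $2+m+(m+1)=d+3$ summands, leaving out those that vanish.
The weights in the last sum are at least $\eps-\norm{E}$. So the output is a
certificate as soon as $\norm{E}<\eps$.

\subsection{Analysis of the steps}\label{sec:analysis}

\subsubsection*{[Step 1] The perturbed polynomial stays positive}

\begin{lemma}\label{lem:min}
For every $x\in\RR$ we have $A(x)\ge(d\norm{A})^{-2d}\ang{x}^d$, and hence
$\Ae(x)\ge2\eps\ang{x}^d$.
\end{lemma}

\begin{proof}
The reversed polynomial $x^dA(1/x)$ is also positive, with the same degree and
norm. So it suffices to prove the first bound on $[-1,1]$. Let $\xi$ minimize
$A$ there. If $\xi=\pm1$, then $A(\xi)$ is a positive integer and we are done.

Otherwise $A'(\xi)=0$. Let $g$ be an irreducible factor of $A'$ in $\ZZ[x]$
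that vanishes at $\xi$. Let $c$ be its leading coefficient and
$\xi=\xi_1,\dots,\xi_r$ its roots. The cofactor of $g$ has Mahler measure at
least $1$, so $\Mah(g)\le\Mah(A')\le d\norm{A}$. Since $A(\xi)\ne0$, the
polynomials $g$ and $A$ are coprime, and their resultant is a nonzero integer.
Therefore
\[
  1\le\abs{\Res(g,A)}=\abs{c}^d\prod\nolimits_{j=1}^r\abs{A(\xi_j)}
  \le A(\xi)\,\norm{A}^{r-1}\Mah(g)^d\le A(\xi)\,(d\norm{A})^{2d}.
\]
The second bound follows from $(d\norm{A})^{-2d}\ge9^d\eps$ and
$M(x)\le(m+1)\ang{x}^d$.
\end{proof}

\subsubsection*{[Step 2] The upper factors suffice}

The next lemma is the heart of the proof. It assumes nothing about the
multiplicities of the roots or the distances between them.

\begin{lemma}\label{lem:half}
Let $F\in\CC[x]$ have degree $d=2m\ge 2$ and real leading coefficient $a>0$.
Suppose that $\mu>0$ and that $\re F(x)\ge\mu\ang{x}^d$ for all $x\in\RR$. Let
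$G$ be the monic polynomial whose roots are those of $F$ in the upper
half-plane, counted with multiplicity. Then $\deg G=m$ and
\[
  \norm{F-a\,G\overline{G}}\ \le\
  36^d\,\bigl(\norm{F}/\mu\bigr)^2\,\norm{\im F}.
\]
\end{lemma}

\begin{proof}
Dividing $F$ and $\mu$ by $a$, we may assume that $a=1$. As $F$ has no real
root, $F=GH$ with $H$ monic and all roots of $H$ in the lower half-plane.
When $x$ traverses $\RR$, the argument of $F(x)$ changes by
$\pi(\deg G-\deg H)$, which is an even multiple of $\pi$. But $F(x)$ stays in
the right half-plane, so the change is at most $\pi$ in absolute value. Hence
$\deg G=\deg H=m$.

Put $D=F-G\overline{G}$, which has degree less than $d$, and
\[
  h=\frac{D}{G\overline{G}}=\frac{H}{\overline{G}}-1 .
\]
This rational function vanishes at infinity and has no pole in the closed upper
half-plane. Fix $z$ with $\im z>0$. Closing the contour upwards gives
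$\int_\RR \frac{h(x)}{x-z}\,dx=2\pi\ii\,h(z)$. The conjugate function
$\overline{H}/G-1$ has no pole in the closed lower half-plane, so closing
downwards gives $\int_\RR \frac{\overline{h(x)}}{x-z}\,dx=0$. The difference is
Schwarz's formula
\begin{equation}\label{eq:schwarz}
  h(z)=\frac1\pi\int_\RR\frac{\im h(x)}{x-z}\,dx .
\end{equation}

For real $x$ we have $\abs{G(x)}=\abs{F(x)}/\abs{H(x)}\ge\mu\ang{x}^m/\norm{H}$.
Since $\im F$ has degree less than $d$,
\[
  \abs{\im h(x)}=\frac{\abs{\im F(x)}}{\abs{G(x)}^2}\le\frac{\lambda}{\ang{x}},
  \qquad\text{where}\quad \lambda=\frac{\norm{H}^2\,\norm{\im F}}{\mu^2}.
\]
Now let $\abs{z-2\ii}=1$, so that $\im z\ge1$ and $\abs{z}\le3$. Then
$\int_\RR\abs{x-z}^{-2}dx\le\pi$, while $\int_\RR\ang{x}^{-2}dx=4$. By
\eqref{eq:schwarz} and the Cauchy--Schwarz inequality, $\abs{h(z)}\le2\lambda$.
Thus
\[
  \abs{D(z)}=\abs{G(z)\,\overline{G}(z)\,h(z)}\le 2\cdot3^d\,\norm{G}^2\lambda .
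\]
By Cauchy's estimates, the same number bounds each coefficient in the expansion
$D=\sum_{k<d}c_k(x-2\ii)^k$. As $\sum_{k<d}\norm{(x-2\ii)^k}=\sum_{k<d}3^k<3^d/2$,
we get
\[
  \norm{D}\le 9^d\,\norm{G}^2\lambda
  =9^d\,\bigl(\norm{G}\norm{H}/\mu\bigr)^2\,\norm{\im F}.
\]
Finally, $\norm{G}\norm{H}\le2^d\norm{F}$ by~\eqref{eq:landau}.
\end{proof}

Expanding $G$ exactly would make the numbers $m$ times longer, so we round as
we multiply.

\begin{lemma}\label{lem:tree}
Let $G=\prod_{j=1}^m(x-u_j)$, where the real and imaginary parts of the $u_j$
are dyadic of bitsize $\OO(\ell)$, and suppose that
$K=\prod_j(1+\abs{u_j})\le1/\eps$. In $\sOB(d\ell)$ bit operations we can
compute $\wG$ of degree $m$ with $\norm{\wG-G}\le\eps^3$, such that
$\re\wG$ and $\im\wG$ have dyadic coefficients of bitsize $\OO(\ell)$.
\end{lemma}

\begin{proof}
Multiply the factors along a balanced binary tree. After each multiplication,
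round the real and imaginary parts of all coefficients to the nearest multiple
of $\eps^6$. One such rounding changes the polynomial by at most $\eta=\eps^5$
in norm.

Consider a node with leaf set $S$, and let $K_S=\prod_{j\in S}(1+\abs{u_j})$.
The exact product at this node has norm at most $K_S$. We claim that the
computed one differs from it by at most $((1+\eta)^{\abs{S}-1}-1)K_S$. This is
clear at a leaf. At an inner node, the claim for the two children bounds the
error before rounding by $((1+\eta)^{\abs{S}-2}-1)K_S$. Rounding adds at most
$\eta\le\eta(1+\eta)^{\abs{S}-2}K_S$, which proves the claim.

Every error is therefore at most $2m\eta K\le d\eps^4\le\eps^3$, and every
computed polynomial has bitsize $\OO(\ell)$. The tree has $\OO(\lg d)$ levels,
and the degrees on each level add up to at most $m$. So fast multiplication
gives the stated cost.
\end{proof}

\subsubsection*{[Step 3] The error is smaller than the perturbation}

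\begin{lemma}\label{lem:error}
The polynomial $G$ of Step~2 satisfies the hypotheses of Lemma~\ref{lem:tree},
and $\norm{E}<\eps$.
\end{lemma}

\begin{proof}
We have $\norm{\Ae}\le\norm{A}+\frac12$. Theorem~\ref{thm:pan} gives
$\norm{\Ae-F}\le\eps^6\norm{\Ae}\le\eps^5$. Using Lemma~\ref{lem:min}, we deduce
\[
  \norm{F}\le2\norm{A},\qquad \norm{\im F}\le\eps^5,\qquad
  \re F(x)\ge\eps\ang{x}^d\quad\text{for }x\in\RR .
\]
So Lemma~\ref{lem:half} applies with $\mu=\eps$. It shows that $\deg G=m$ and,
by~\eqref{eq:eps}, that
\[
  \norm{F-a\,G\overline{G}}\le36^d(2\norm{A})^2\,\eps^{-2}\,\eps^5\le\eps^2 .
\]
Let $K=\prod_{\im z_j>0}(1+\abs{z_j})$. From $a\ge\frac12$, \eqref{eq:landau},
and~\eqref{eq:eps} we get $K\le3aK\le3\cdot2^d\norm{F}\le1/\eps$.

By Landau's inequality, the roots of $\Ae/a$ have modulus at most
$\norm{\Ae/a}\le4\norm{A}$. So Theorem~\ref{thm:pan} is applied with
\begin{equation}\label{eq:gamma}
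  \Gamma=\lg(4\norm{A})\le\ell/d ,
\end{equation}
and the $z_j$ have a common denominator $2^{\OO(\ell)}$. Together with
$K\le1/\eps$, this gives the hypotheses of Lemma~\ref{lem:tree}.

Finally, $\norm{G}\le K$ and $\norm{\wG}\le2K$, so
\[
  a\,\norm{G\overline{G}-(P^2+Q^2)}
  \le a\,\norm{G-\wG}\bigl(\norm{G}+\norm{\wG}\bigr)\le3aK\eps^3\le\eps^2 .
\]
Adding the three errors yields $\norm{E}\le\eps^5+2\eps^2<\eps$.
\end{proof}

\subsection{Total cost and size}\label{sec:overall}

\begin{proof}[Proof of the theorem]
By Lemma~\ref{lem:error}, all the weights in~\eqref{eq:cert} are nonnegative.
Hence the output has the form~\eqref{eq:sos} with $\nu\le d+3$.

Forming $\Ae$ and approximating the coefficients of $\Ae/a$ take $\OO(d)$
operations on numbers of $\OO(\ell)$ bits. By~\eqref{eq:gamma}, the call to
Theorem~\ref{thm:pan} costs $\sOB(d\ell)$. By Lemma~\ref{lem:tree}, so does the
computation of $P$ and $Q$, whose coefficients are dyadic of bitsize
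$\OO(\ell)$. Step~3 consists of two polynomial squarings and $\OO(d)$ further
operations on such numbers. It costs $\sOB(d\ell)$ and produces dyadic weights
of bitsize $\OO(\ell)$. Since $\ell=\OO(d\tau+d\lg d)$, the theorem follows.
\end{proof}

\section{Interlacing and Karlin points}\label{sec:interlacing}

Karlin~\cite[Cor.~1]{Karlin} showed that a positive $A\in\RR[x]$ of degree
$2m\ge2$ has exactly one representation
$A=\alpha\prod_{j=1}^m(x-x_j)^2+\beta\prod_{j=1}^{m-1}(x-y_j)^2$ with
$\alpha,\beta>0$ and $x_1<y_1<\dots<y_{m-1}<x_m$. A second theorem
of~\cite{BDT} identifies these \emph{Karlin points}. We record that it follows
from the same count of arguments that opens the proof of Lemma~\ref{lem:half}.
This is the classical proof of the Hermite--Biehler theorem, and we claim no
novelty for it.

\begin{proposition}
Let $A\in\RR[x]$ be positive, of degree $d=2m\ge2$, with leading coefficient
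$a_d$ and roots $\gamma_j\pm\ii\delta_j$, where $\delta_j>0$. Define
$P,Q\in\RR[x]$ by $P+\ii Q=\prod_{j=1}^m(x-\gamma_j+\ii\delta_j)$. Then
$A=a_dP^2+a_dQ^2$, the degrees of $P$ and $Q$ are $m$ and $m-1$, and their roots
are real, interlace, and are the Karlin points of $A$.
\end{proposition}

\begin{proof}
The identity and the degrees are immediate, as the coefficient of $x^{m-1}$ in
$Q$ is $\sum_j\delta_j>0$. Along $\RR$, the argument of each factor decreases
strictly from $\pi$ to $0$, so that of $P+\ii Q$ decreases strictly from $m\pi$
to $0$. It passes alternately through $m$ odd multiples of $\pi/2$, where $P$
vanishes, and $m-1$ multiples of $\pi$, where $Q$ vanishes. Karlin's uniqueness
statement finishes the proof.
\end{proof}

\section{Conclusion}

To obtain a rational SOS certificate, it is enough to factor the perturbed
polynomial with a small error in its coefficients. The required precision
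depends only on the degree, the norm of $A$, and a lower bound for
$A(x)/\ang{x}^d$. Root isolation, separation bounds, and square-freeness play no
role. The resulting running time agrees, up to polylogarithmic factors, with the
bound on the total size of the certificate.

\appendix

\section{The quoted algorithms}\label{sec:tools}

Two integer polynomials of degree at most $n$ and bitsize at most $b$ can be
multiplied in $\sOB((n+1)b)$ bit operations, and two $b$-bit integers can be
divided in $\sOB(b)$ bit operations~\cite[Chapters~8 and~9]{GG}.

We use Pan's theorem~\cite[Theorem~2.1.1]{Pan} in the form given by Mehlhorn,
Sagraloff, and Wang~\cite[Theorem~2 and Corollary~1]{MSW}.

\begin{theorem}[Approximate factorization]\label{thm:pan}
Let $p\in\CC[x]$ be monic of degree $n\ge2$, with all roots of modulus at most
$2^\Gamma$, where $\Gamma\ge1$. Let $b\ge n\lg n$ be an integer. From
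approximations of the coefficients of $p$ to $\OO(b+n\Gamma)$ bits, one can
compute $z_1,\dots,z_n\in\CC$ such that
\[
  \Bigl\lVert p-\prod\nolimits_{j=1}^n(x-z_j)\Bigr\rVert\le2^{-b}\norm{p},
\]
using $\sOB(nb+n^2\Gamma)$ bit operations. The real and imaginary parts of the
$z_j$ are dyadic rationals with a common denominator $2^{\OO(b+n\Gamma)}$.
\end{theorem}

\begin{remark}\label{rem:pan}
Feng and Nir~\cite[Remark~3.2]{FN} report that they could not verify part of the
running time analysis in~\cite{Pan}. We use the theorem as published. The bound
of~\cite{BDT} rests on it too, through~\cite[Theorem~4]{MSW}, so the present
proof adds no dependency. Our algorithm makes one call to an approximate
factorization routine, with $n=d$ and $b=\OO(d\tau+d\lg d)$, and the rest of its
work takes $\sOB(d^2\tau)$ bit operations. Any routine with the output described
in Theorem~\ref{thm:pan} can be substituted, and only the cost of that one call
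changes.
\end{remark}

\end{document}
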